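\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\Rtt}{\mathbb{R}^{3\times 3}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leb}{\mathscr{L}^3}
\newcommand{\haus}{\mathscr{H}^2}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bs{x}}
\newcommand{\by}{\bs{y}}
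\newcommand{\bz}{\bs{z}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bb}{\bs{b}}
\newcommand{\bn}{\bs{n}}
\newcommand{\mm}{\bs{m}}
\newcommand{\bmu}{\bs{\mu}}
\newcommand{\bxi}{\bs{\xi}}
\newcommand{\bga}{\bs{\gamma}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bB}{\bs{B}}
\newcommand{\bF}{\bs{F}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bL}{\bs{\Lambda}}
\newcommand{\id}{\bs{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ee}{\mathcal{E}^{\mathrm{e}}}
\newcommand{\Em}{\mathcal{E}^{\mathrm{m}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\adj}{adj}

\title[Domain structures in magnetostrictive solids]{A short derivation of the sharp-interface model for magnetostrictive solids}
\author{Claude}
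\date{Autonomous unpublished manuscript}

\begin{document}
\setlength\parindent{0pt}
\setlength\parskip{3pt}

\begin{abstract}
Bresciani and Friedrich obtained a small-strain model for magnetic domains as the $\Gamma$-limit of large-strain energies whose magnetization lives on the deformed body. We give a short proof of their compactness and $\Gamma$-convergence theorems. One elementary estimate on the Jacobian determinant reduces the problem to two classical ones, the linearization of elasticity and the sharp-interface limit for a rigid ferromagnet. The argument allows every scaling exponent $0<\beta\leq 1$ for the wall thickness. This range is larger than the original one and is optimal under the given assumptions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A ferromagnet splits into domains magnetized along its easy axes, and in a magnetostrictive material each domain has its own preferred strain. At small strains, it is natural to describe this by linear elasticity plus an energy proportional to the area of the domain walls. Bresciani and Friedrich \cite{BF} derived this description from Brown's large-strain theory \cite{brown}. The aim of this note is to simplify their proof.

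\subsection{The variational model}
The unknowns are a deformation $\by\colon\Omega\to\Rt$ and a unit vector field $\mm$ on the deformed body. Strains have order $\eps$ and walls have thickness $\eps^\beta$. Three features distinguish the problem from its classical ingredients. The domain of $\mm$ is the image of a Sobolev map that may be discontinuous. The elastic energy depends on the composition $\mm\circ\by$. Finally, frame indifference requires the anisotropy density $\Phi$ to be evaluated at $(D\by)^\top\mm\circ\by$ instead of $\mm\circ\by$.

\subsection{Review of the most relevant literature}
Linear elasticity was obtained as a $\Gamma$-limit in \cite{DNP,ADD} from the rigidity estimate of \cite{FJM}. Magnetoelastic energies were linearized in \cite{AKM}, and together with homogenization in \cite{CDDR}. Sharp-interface limits are treated in \cite{modica,baldo}, in \cite{ABV} for rigid ferromagnets, and in \cite{GKMS} for interfaces in the deformed configuration. The class of deformations used here comes from \cite{BHM,bresciani}. We know of no proof of the combined limit other than that of \cite{BF}. All our references to \cite{BF} are to the arXiv version of July 2025.

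\subsection{Contributions of the paper}
We reprove Theorems 2.1 and 2.2 and Corollary 2.3 of \cite{BF}, with one constant corrected (see Remark \ref{rem:two}). No result of that paper is used. The starting point is that bounded elastic energy implies
\begin{equation}\label{eq:key}
\int_\Omega\frac{(\det D\by-1)^2}{\det D\by}\dd\bx\leq C\eps^2 .
\end{equation}
Hence a bounded function has almost the same integral in the reference and in the deformed configuration. This simplifies the proof in three places.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The convergence of $\mm\circ\by$ follows by comparison with a fixed smooth function (Lemma \ref{lem:transfer}). We need neither the results on convergence of images and compositions from \cite{bresciani,BFM}, nor the equi-integrability of inverse Jacobians, nor the Sobolev regularity of $\by^{-1}$.
\item One application of the mean value theorem removes $D\by$ from the anisotropy energy (Lemma \ref{lem:anis}), and it serves for compactness and for both bounds. In \cite{BF}, the body is split according to the size of the strain by means of an auxiliary exponent, which leads to the restriction $\beta<\min\{2(q-1)/q,1\}$. Here there is no such splitting, and $\beta\leq1$ suffices.
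\item The left-hand side of \eqref{eq:key} is exactly the squared $L^2$-distance between the magnetization and the source of the stray field, so the magnetostatic energy needs no further estimate.
\end{enumerate}
We also use a single limit measure in place of least upper bounds of measures, and an exact formula for the elastic strain in place of its expansion.

The remaining ideas are not new. The rigidity and truncation arguments are those of \cite{FJM,DNP,AKM}, the degree argument is standard (see \cite{BHM,AKM}), geodesic distances are used as in \cite{baldo,ABV}, and the recovery sequence has the same form as in \cite{BF}.

\subsection{Comments and outlook}
The recovery sequence for rigid bodies is quoted in \cite{BF} from \cite{ABV}, and the reader may do the same here. Since the value of the surface tension is at stake, we add a proof in Subsection \ref{subsec:rigid}. It mollifies the limit directly, an idea due to Conti and De Lellis \cite{CDL} and Poliakovsky \cite{poliakovsky}. For $\beta>1$ the limit can change (Remark \ref{rem:sharp}), and we do not identify it. The regularity result \cite[Theorem 2.4]{BF} concerns the limit functional alone and is not discussed.

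\subsection{Structure of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:prel} lists the facts we quote and proves the auxiliary estimates. Section \ref{sec:proofs} contains the proofs of the theorems.

\subsection{Notation}
We write $\leb$ and $\haus$ for the Lebesgue and Hausdorff measures, $\chi_A$ for indicator functions, $\partial^*$ for reduced boundaries, and $E\bu$ for the symmetric part of $D\bu$. The parameter $\eps>0$ is always small, limits are taken along an arbitrary sequence $\eps\to0^+$, and subsequences are not relabeled. Constants $C$ do not depend on $\eps$.

\section{Setting and main results}\label{sec:main}

\subsection{Setting}
The setting is that of \cite{BF}. Let $\Omega\subset\Rt$ be a bounded Lipschitz domain, $p>2$, $q>1$, and $\bs{d}\in W^{1,\infty}(\Omega;\Rt)$. Let $\Delta\subset\partial\Omega$ satisfy $\haus(\Delta)>0$ and have Lipschitz boundary in $\partial\Omega$ in the sense of \cite[Definition 2.1]{ADD}.

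The class $\mathcal{Y}$ consists of the almost everywhere injective maps $\by\in W^{1,p}(\Omega;\Rt)$ such that $\det D\by\in L^q(\Omega)$, $\det D\by>0$ almost everywhere, and, in the sense of distributions,
\begin{equation}\label{eq:div}
\Div\big((\adj D\by)\,\bs{\psi}\circ\by\big)=(\Div\bs{\psi})\circ\by\,\det D\by\quad\text{for all }\bs{\psi}\in C^1_{\rm c}(\Rt;\Rt).
\end{equation}
Let $\by^*$ be the precise representative of $\by$. The deformed body is the topological image
\[
\Omega^{\by}\coloneqq\bigcup_U\big\{\bxi\in\Rt\setminus\by^*(\partial U):\ \deg(\by^*,U,\bxi)\neq0\big\},
\]
where $U\subset\subset\Omega$ ranges over the domains on whose boundary $\by^*$ is continuous. This set is open. The admissible states are
\[
\cA_\eps\coloneqq\big\{(\by,\mm):\ \by\in\mathcal{Y},\ \ \by=\id+\eps\bs{d}\text{ on }\Delta,\ \ \mm\in W^{1,2}(\Omega^{\by};\St)\big\}.
\]
For fixed $a,b\in\R$ and for $\bz\in\St$, put
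\[
\bL(\bz)\coloneqq a\,\bz\otimes\bz+b\,(\bI-\bz\otimes\bz),\qquad\bL_\eps(\bz)\coloneqq\bI+\eps\bL(\bz).
\]
The energy on $\cA_\eps$ is $\cE_\eps\coloneqq\Ee_\eps+\Em_\eps$, where
\begin{align*}
\Ee_\eps(\by,\mm)&\coloneqq\frac1{\eps^2}\int_\Omega W\big(\bL_\eps^{-1}(\mm\circ\by)D\by\big)\dd\bx,\\
\Em_\eps(\by,\mm)&\coloneqq\int_{\Omega^{\by}}\Big\{\frac1{\eps^\beta}\Phi\big(((D\by)^\top\circ\by^{-1})\mm\big)+\eps^\beta|D\mm|^2\Big\}\dd\bxi .
\end{align*}
The densities $W\colon\Rtt\to[0,+\infty]$ and $\Phi\colon\Rt\to[0,+\infty)$ satisfy the following conditions throughout.
\begin{enumerate}[leftmargin=3.2em]
\item[(W1)] $W(\bA)$ is finite exactly when $\det\bA>0$.
\item[(W2)] $W$ is continuous, and $C^2$ near $SO(3)$.
\item[(W3)] $W(\bs{R}\bA)=W(\bA)$ for all $\bs{R}\in SO(3)$.
\item[(W4)] $W(\bI)=0$.
\item[(W5)] For some $c_W>0$ and all $\bA$ with $\det\bA>0$,
\[
W(\bA)\geq c_W\big(g_p(\dist(\bA;SO(3)))+h_q(\det\bA)\big).
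\]
Here $g_p(t)\coloneqq\frac{t^2}2$ for $t\leq1$, $g_p(t)\coloneqq\frac{t^p}p+\frac12-\frac1p$ for $t>1$, and $h_q(t)\coloneqq\frac{t^q}q+\frac1t-\frac{q+1}q$.
\item[($\Phi$1)] The zeros of $\Phi$ on $\St$ form a finite set $\cB=\{\bb_1,\dots,\bb_M\}$ with $M\geq2$ elements.
\item[($\Phi$2)] $\Phi$ is continuous, and $C^1$ near $\St$.
\end{enumerate}

The limiting states are
\[
\cA\coloneqq\big\{(\bu,\mm)\in W^{1,2}(\Omega;\Rt)\times BV(\Omega;\cB):\ \bu=\bs{d}\text{ on }\Delta\big\}.
\]
Let $Q_W(\bB)\coloneqq D^2W(\bI)[\bB,\bB]$ and
\[
d_\Phi(\bz_0,\bz_1)\coloneqq\inf\Big\{\int_0^1\sqrt{\Phi(\bga)}\,|\bga'|\dd t:\ \bga\in C^1([0,1];\St),\ \bga(0)=\bz_0,\ \bga(1)=\bz_1\Big\}.
\]
With $S_{ij}\coloneqq\Omega\cap\partial^*\{\mm=\bb_i\}\cap\partial^*\{\mm=\bb_j\}$, the limit energy is $\cE\coloneqq\Ee+\Em$, where
\begin{equation}\label{eq:limit}
\Ee(\bu,\mm)\coloneqq\frac12\int_\Omega Q_W(E\bu-\bL(\mm))\dd\bx,\qquad
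\Em(\mm)\coloneqq\sum_{i<j}2\,d_\Phi(\bb_i,\bb_j)\,\haus(S_{ij}).
\end{equation}

\subsection{Main results}

\begin{theorem}[Compactness]\label{thm:comp}
Let $0<\beta\leq1$, and let $(\by_\eps,\mm_\eps)\in\cA_\eps$ satisfy $\sup_\eps\cE_\eps(\by_\eps,\mm_\eps)<+\infty$. Then there is $(\bu,\mm)\in\cA$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\begin{aligned}
\by_\eps&\to\id&&\text{in }W^{1,p}(\Omega;\Rt),\qquad&\eps^{-1}(\by_\eps-\id)&\wk\bu&&\text{in }W^{1,2}(\Omega;\Rt),\\
\chi_{\Omega^{\by_\eps}}\mm_\eps&\to\chi_\Omega\mm&&\text{in }L^1(\Rt;\Rt),&\mm_\eps\circ\by_\eps&\to\mm&&\text{in }L^1(\Omega;\Rt).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $0<\beta\leq1$ and $(\bu,\mm)\in\cA$.
\begin{enumerate}[label=(\roman*)]
\item If $(\by_\eps,\mm_\eps)\in\cA_\eps$ satisfy \eqref{eq:conv}, then $\liminf_\eps\cE_\eps(\by_\eps,\mm_\eps)\geq\cE(\bu,\mm)$.
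\item There are $(\by_\eps,\mm_\eps)\in\cA_\eps$ satisfying \eqref{eq:conv} and $\lim_\eps\cE_\eps(\by_\eps,\mm_\eps)=\cE(\bu,\mm)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The surface tension]\label{rem:two}
The wall energy is printed in \cite{BF} as $\frac12\sum_{i\neq j}d_\Phi(\bb_i,\bb_j)\haus(S_{ij})$, which is half of $\Em(\mm)$. The factor $2$ in \eqref{eq:limit} comes from $s^2+t^2\geq2st$ and cannot be omitted: by (i), the smaller value is not attained when $\mm$ is nonconstant. The printed formula is the correct one for the energy $\Ee_\eps+\frac12\Em_\eps$, to which the proof below applies unchanged.
\end{remark}

To include magnetic fields, fix $\lambda\geq0$ and $\bs{f}\in L^1(\Rt;\Rt)$. For $\bs{\zeta}\in L^2(\Rt;\Rt)$, let $\bs{h}[\bs{\zeta}]\in L^2(\Rt;\Rt)$ solve $\curl\bs{h}=\bs{0}$ and $\Div(\bs{h}+\bs{\zeta})=0$. That is, $-\bs{h}[\bs{\zeta}]$ is the orthogonal projection of $\bs{\zeta}$ onto the curl-free fields. With $\det D\by^{-1}=(1/\det D\by)\circ\by^{-1}$, put
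\[
\mathcal{K}(\by,\mm)\coloneqq\lambda\int_{\Rt}\big|\bs{h}[\chi_{\Omega^{\by}}\mm\det D\by^{-1}]\big|^2\dd\bxi-\int_{\Omega^{\by}}\bs{f}\cdot\mm\dd\bxi .
\]
Let $\cG_\eps\coloneqq\cE_\eps+\mathcal{K}$, read as $+\infty$ where $\cE_\eps=+\infty$, and let $\cG(\bu,\mm)\coloneqq\cE(\bu,\mm)+\mathcal{K}(\id,\mm)$.

\begin{corollary}[Convergence of almost minimizers]\label{cor:min}
Let $0<\beta\leq1$, and let $(\by_\eps,\mm_\eps)\in\cA_\eps$ satisfy $\cG_\eps(\by_\eps,\mm_\eps)-\inf_{\cA_\eps}\cG_\eps\to0$. Along a subsequence, \eqref{eq:conv} holds for a minimizer $(\bu,\mm)$ of $\cG$ on $\cA$, and $\cG_\eps(\by_\eps,\mm_\eps)\to\cG(\bu,\mm)$.
\end{corollary}

\section{Preliminary results}\label{sec:prel}

\subsection{Results from the literature}
Besides textbook properties of Sobolev functions, $BV$ functions and the Brouwer degree, we use the following facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
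\item \emph{Change of variables.} For $\by\in\mathcal{Y}$ and every Borel function $g\geq0$ on $\Rt$,
\[
\int_{\Omega^{\by}}g\dd\bxi=\int_\Omega g\circ\by\,\det D\by\dd\bx .
\]
This is the area formula, since $\Omega^{\by}$ agrees with the measure-theoretic image of $\Omega$ up to a null set \cite[Lemma 5.18]{BHM}. It is also what gives a meaning to $\mm\circ\by$ and $\by^{-1}$ in the definition of $\cE_\eps$.
\item \emph{Restriction to spheres} \cite[Section 2]{MS}. Let $\by\in W^{1,p}(\Omega;\Rt)$ with $p>2$. On almost every sphere in $\Omega$ with a given center, $\by^*$ is continuous and of class $W^{1,p}$, and its gradient is the tangential part of $D\by$.
\item \emph{Rigidity} (\cite[Theorem 3.1]{FJM} and the proof of \cite[Proposition 3.4]{DNP}). For $\by\in W^{1,2}(\Omega;\Rt)$,
\[
\|\by-\id\|_{W^{1,2}(\Omega)}\leq C\|\dist(D\by;SO(3))\|_{L^2(\Omega)}+C\|\by-\id\|_{L^2(\Delta)}.
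\]
\item \emph{Density} \cite[Proposition A.2]{ADD}. Every $\bu\in W^{1,2}(\Omega;\Rt)$ with $\bu=\bs{d}$ on $\Delta$ is a limit in $W^{1,2}$ of Lipschitz maps equal to $\bs{d}$ on $\Delta$.
\item \emph{Partitions} \cite[Sections 3.5 and 4.4]{AFP}. Let $E_1,\dots,E_M$ be a partition of $\Omega$ into sets of finite perimeter. The sets $S_{ij}=\Omega\cap\partial^*E_i\cap\partial^*E_j$, $i<j$, are disjoint up to $\haus$-null sets. At $\haus$-almost every point of $S_{ij}$, the blow-ups of $E_i$ and $E_j$ converge in $L^1_{\rm loc}$ to complementary half-spaces. For scalars or vectors $c_i$,
\[
\Big|D\sum_ic_i\chi_{E_i}\Big|=\sum_{i<j}|c_i-c_j|\,\haus|_{S_{ij}}\quad\text{in }\Omega.
\]
\end{enumerate}

\subsection{Reference and deformed configuration}
For states $(\by_\eps,\mm_\eps)\in\cA_\eps$ we always write
\[
\bu_\eps\coloneqq\frac{\by_\eps-\id}{\eps},\quad\bF_\eps\coloneqq D\by_\eps,\quad J_\eps\coloneqq\det\bF_\eps,\quad\bmu_\eps\coloneqq\mm_\eps\circ\by_\eps,\quad\Omega_\eps\coloneqq\Omega^{\by_\eps},\quad\delta\coloneqq\eps^\beta .
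\]
The three lemmas of this subsection assume only that
\begin{equation}\label{eq:bdd}
\sup_\eps\Ee_\eps(\by_\eps,\mm_\eps)<+\infty .
\end{equation}
We measure changes of volume by the function
\[
k(t)\coloneqq t+\frac1t-2=\frac{(t-1)^2}{t},\qquad t>0,
\]
which satisfies $t\leq2+k(t)$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Assume \eqref{eq:bdd}. Then $(\bu_\eps)$ is bounded in $W^{1,2}(\Omega;\Rt)$, $\by_\eps\to\id$ in $W^{1,p}(\Omega;\Rt)$, and
\begin{equation}\label{eq:J}
\int_\Omega k(J_\eps)\dd\bx\leq C\eps^2,\qquad\int_\Omega|J_\eps-1|\dd\bx\leq C\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bA_\eps\coloneqq\bL_\eps^{-1}(\bmu_\eps)\bF_\eps$. From $|\bF_\eps-\bA_\eps|\leq C\eps|\bA_\eps|$ we get
\[
\dist(\bF_\eps;SO(3))\leq C\dist(\bA_\eps;SO(3))+C\eps .
\]
As $t^2+t^p\leq Cg_p(t)$, (W5) gives $\int_\Omega\dist^s(\bF_\eps;SO(3))\dd\bx\leq C\eps^2$ for $s=2$ and $s=p$. By (F3), $(\bu_\eps)$ is bounded in $W^{1,2}$. The pointwise bound $|\bF-\bI|^p\leq C|\bF-\bI|^2+C\dist^p(\bF;SO(3))$ and the Poincar\'e inequality then give $\by_\eps\to\id$ in $W^{1,p}$.

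Bernoulli's inequality $t^q\geq1+q(t-1)$ says that $h_q\geq k$. Hence $\int_\Omega k(\det\bA_\eps)\dd\bx\leq C\eps^2$ by (W5). Now $J_\eps=c_\eps\det\bA_\eps$ with $c_\eps\coloneqq(1+\eps a)(1+\eps b)^2$, and $k(c_\eps)\leq C\eps^2$. The first bound in \eqref{eq:J} therefore follows from
\[
k(st)\leq k(st)+k(s/t)=2k(s)+2k(t)+k(s)k(t).
\]
The second follows from $|J_\eps-1|^2=J_\eps k(J_\eps)\leq(2+k(J_\eps))k(J_\eps)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}[Images and compositions]\label{lem:transfer}
Assume \eqref{eq:bdd}.
\begin{enumerate}[label=(\roman*)]
\item Each compact subset of $\Omega$ lies in $\Omega_\eps$ for all small $\eps$.
\item For measurable $\mm\colon\Omega\to\St$, the following convergences are equivalent:
\[
\mm_\eps\to\mm\text{ in }L^1_{\rm loc}(\Omega),\qquad\chi_{\Omega_\eps}\mm_\eps\to\chi_\Omega\mm\text{ in }L^1(\Rt),\qquad\bmu_\eps\to\mm\text{ in }L^1(\Omega).
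\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat a ball $B(\bx_0,r)$ with $B(\bx_0,3r)\subset\subset\Omega$. By (F2), Fubini's theorem and Morrey's inequality on two-dimensional spheres, there is a concentric ball $U_\eps$ with radius in $(2r,3r)$ such that $\by_\eps^*$ is continuous on $\partial U_\eps$ and
\[
\max_{\partial U_\eps}|\by_\eps^*-\id|\leq C(r,p)\|\by_\eps-\id\|_{W^{1,p}(\Omega)} .
\]
For small $\eps$ this is less than $r$. Then the affine homotopy between $\by_\eps^*$ and $\id$ on $\partial U_\eps$ avoids $B(\bx_0,r)$, so $\deg(\by_\eps^*,U_\eps,\cdot)=1$ on that ball.

(ii) We have $\leb(\Omega\setminus\Omega_\eps)\to0$ by (i), and $\leb(\Omega_\eps)=\int_\Omega J_\eps\dd\bx\to\leb(\Omega)$ by \eqref{eq:J}. Thus $\chi_{\Omega_\eps}\to\chi_\Omega$ in $L^1(\Rt)$, and the first two convergences are equivalent. For $\bs{\psi}\in C^1_{\rm c}(\Rt;\Rt)$, (F1) and Lemma \ref{lem:apriori} give
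\[
\int_{\Omega_\eps}|\mm_\eps-\bs{\psi}|\dd\bxi=\int_\Omega|\bmu_\eps-\bs{\psi}\circ\by_\eps|\,J_\eps\dd\bx=\int_\Omega|\bmu_\eps-\bs{\psi}|\dd\bx+o(1).
\]
Replacing $\bs{\psi}$ by $\chi_\Omega\mm$ changes the first and the last integral by at most $\|\bs{\psi}-\chi_\Omega\mm\|_{L^1(\Rt)}$, which can be made arbitrarily small. Hence
\[
\int_{\Omega_\eps}|\mm_\eps-\chi_\Omega\mm|\dd\bxi-\int_\Omega|\bmu_\eps-\mm|\dd\bx\to0,
\]
and the last two convergences are equivalent as well.
\end{proof}

Next we compare $\Em_\eps$ with the energy of a rigid ferromagnet occupying an open set $U$,
\[
\cM_\delta(\mm;U)\coloneqq\int_Ue_\delta(\mm)\dd\bx,\qquad e_\delta(\mm)\coloneqq\frac1\delta\Phi(\mm)+\delta|D\mm|^2 .
\]

\begin{lemma}[Anisotropy energy]\label{lem:anis}
Assume \eqref{eq:bdd}. There is a bounded sequence $r_\eps\geq0$ such that
\[
\cM_\delta(\mm_\eps;\Omega_\eps)-\Em_\eps(\by_\eps,\mm_\eps)\leq\eps^{1-\beta}r_\eps .
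\]
If $\bF_\eps\to\bI$ in $L^\infty$, then for small $\eps$ the same bound holds for the absolute value of the left-hand side. If $\bmu_\eps$ converges in $L^1$ to a map with values in $\cB$, then $r_\eps\to0$.
\end{lemma}

The last assertion is needed only for $\beta=1$.

\begin{proof}
Multiplying $\Phi$ by a cut-off function, we find $\Psi\in C^1_{\rm c}(\Rt)$ with $0\leq\Psi\leq\Phi$ and $\Psi=\Phi$ near $\St$. By (F1), the difference in question equals $\eps^{-\beta}\int_\Omega(\Phi(\bmu_\eps)-\Phi(\bF_\eps^\top\bmu_\eps))J_\eps\dd\bx$. So both inequalities hold with
\[
r_\eps\coloneqq\frac1\eps\int_\Omega\big|\Psi(\bmu_\eps)-\Psi(\bF_\eps^\top\bmu_\eps)\big|\,J_\eps\dd\bx .
\]
Let $\omega_\eps\coloneqq\int_0^1|D\Psi(\bmu_\eps+t\eps(D\bu_\eps)^\top\bmu_\eps)|\dd t$. From $J_\eps\leq2+k(J_\eps)$, the mean value theorem and Lemma \ref{lem:apriori},
\[
r_\eps\leq2\int_\Omega\omega_\eps|D\bu_\eps|\dd\bx+\frac{\max\Psi}{\eps}\int_\Omega k(J_\eps)\dd\bx\leq C\|\omega_\eps\|_{L^2(\Omega)}+C\eps .
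\]
The functions $\omega_\eps$ are uniformly bounded. The points of $\cB$ minimize $\Psi$ on $\Rt$, so $D\Psi=\bs{0}$ on $\cB$. If $\bmu_\eps$ converges to a map with values in $\cB$, then $\omega_\eps\to0$ in measure, hence in $L^2$.
\end{proof}

\subsection{Rigid ferromagnets}
The next two statements are the classical sharp-interface limit \cite{modica,baldo,ABV}. The proof of the first is local, so the domain is allowed to vary.

\begin{proposition}[Compactness and lower bound]\label{prop:lower}
Let $\Omega_\eps\subset\Rt$ be open sets such that each compact subset of $\Omega$ lies in $\Omega_\eps$ for all small $\eps$. Let $\mm_\eps\in W^{1,2}(\Omega_\eps;\St)$ satisfy $L\coloneqq\liminf_\eps\cM_\delta(\mm_\eps;\Omega_\eps)<+\infty$. Then a subsequence converges in $L^1_{\rm loc}(\Omega)$ to some $\mm\in BV(\Omega;\cB)$ with $\Em(\mm)\leq L$.
\end{proposition}

\begin{proof}
Along a subsequence, $\cM_\delta(\mm_\eps;\Omega_\eps)\to L$, $\Phi(\mm_\eps)\to0$ almost everywhere in $\Omega$, and $\chi_{\Omega_\eps}e_\delta(\mm_\eps)\dd\bx$ converges weakly-$*$ in $\Omega$ to a measure $\sigma$ with $\sigma(\Omega)\leq L$.

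Let $f_i\coloneqq d_\Phi(\cdot,\bb_i)$. We have $f_i(\bb_j)>0$ for $j\neq i$, because every curve from $\bb_i$ to $\bb_j$ crosses a fixed annulus around $\bb_i$ on which $\Phi$ has a positive minimum. Comparison with great circles shows that $f_i$ is Lipschitz and that $|f_i(\bz')-f_i(\bz)|\leq(\sqrt{\Phi(\bz)}+o(1))|\bz'-\bz|$ as $\bz'\to\bz$. Therefore
\begin{equation}\label{eq:young}
2|D(f_i\circ\mm_\eps)|\leq2\sqrt{\Phi(\mm_\eps)}\,|D\mm_\eps|\leq e_\delta(\mm_\eps)\quad\text{a.e.\ in }\Omega_\eps .
\end{equation}
By compactness in $BV_{\rm loc}(\Omega)$, we may assume that each $f_i\circ\mm_\eps$ converges almost everywhere. For almost every $\bx$, all cluster points of $\mm_\eps(\bx)$ lie in $\cB$ and have the same image under $(f_1,\dots,f_M)$. This map is injective on $\cB$. So $\mm_\eps$ converges almost everywhere, hence in $L^1_{\rm loc}$, to some $\mm\colon\Omega\to\cB$.

Passing to the limit in \eqref{eq:young} gives $2|D(f_i\circ\mm)|\leq\sigma$. Since $\{\mm=\bb_i\}=\{f_i\circ\mm<t\}$ for all small $t>0$, this set has finite perimeter in $\Omega$ by the coarea formula. Finally, by (F5),
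\[
\Em(\mm)=\sum_{i<j}2|D(f_i\circ\mm)|(S_{ij})\leq\sigma(\Omega)\leq L.\qedhere
\]
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $\mm\in BV(\Omega;\cB)$ there are $\bn_\delta\in W^{1,2}(\Omega;\St)$ such that $\bn_\delta\to\mm$ in $L^1(\Omega;\Rt)$ and $\limsup_{\delta\to0^+}\cM_\delta(\bn_\delta;\Omega)\leq\Em(\mm)$.
\end{proposition}

See \cite[Theorem 2.6]{ABV}, or Subsection \ref{subsec:rigid} for a proof.

\section{Proofs}\label{sec:proofs}

\subsection{Compactness result}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Lemma \ref{lem:apriori}, $\by_\eps\to\id$ in $W^{1,p}$ and, along a subsequence, $\bu_\eps\wk\bu$ in $W^{1,2}$. The condition $\bu_\eps=\bs{d}$ on $\Delta$ passes to the limit. Since $\beta\leq1$, Lemma \ref{lem:anis} shows that $\cM_\delta(\mm_\eps;\Omega_\eps)$ is bounded. By Lemma \ref{lem:transfer}(i) and Proposition \ref{prop:lower}, a further subsequence of $(\mm_\eps)$ converges in $L^1_{\rm loc}(\Omega)$ to some $\mm\in BV(\Omega;\cB)$. Lemma \ref{lem:transfer}(ii) gives the second line of \eqref{eq:conv}.
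\end{proof}

\subsection{\texorpdfstring{$\bs{\Gamma}$}{Gamma}-convergence}
Since $\bF_\eps-\bL_\eps(\bmu_\eps)=\eps(D\bu_\eps-\bL(\bmu_\eps))$, we have the identity
\begin{equation}\label{eq:strain}
\Ee_\eps(\by_\eps,\mm_\eps)=\frac1{\eps^2}\int_\Omega W(\bI+\eps\bB_\eps)\dd\bx,\qquad\bB_\eps\coloneqq\bL_\eps^{-1}(\bmu_\eps)\big(D\bu_\eps-\bL(\bmu_\eps)\big),
\end{equation}
where $\bL_\eps^{-1}(\bmu_\eps)\to\bI$ uniformly. The density $W$ is nonnegative and vanishes on $SO(3)$. Hence $Q_W$ is nonnegative and vanishes on skew-symmetric matrices, so it is convex and depends only on the symmetric part of its argument. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\frac1{\eps^2}\int_\Omega W(\bI+\eps\bs{G}_\eps)\dd\bx=\frac12\int_\Omega Q_W(\bs{G}_\eps)\dd\bx+o(1)
\end{equation}
whenever $(\bs{G}_\eps)$ is bounded in $L^2$ and $\eps\bs{G}_\eps\to\bs{0}$ in $L^\infty$.

\begin{proof}[Proof of claim (i) of Theorem \ref{thm:gamma}]
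Passing to a subsequence, we may assume that the energies converge to a finite limit.

\emph{Step 1 (Elastic energy).} By \eqref{eq:conv}, $\bB_\eps\wk D\bu-\bL(\mm)$ in $L^2$. The truncations $\bs{G}_\eps\coloneqq\chi_{\{|\bB_\eps|\leq\eps^{-1/2}\}}\bB_\eps$ have the same weak limit, because $\|\bB_\eps-\bs{G}_\eps\|_{L^1}\leq\eps^{1/2}\|\bB_\eps\|_{L^2}^2$. Moreover $W(\bI+\eps\bB_\eps)\geq W(\bI+\eps\bs{G}_\eps)$. By \eqref{eq:strain}, \eqref{eq:taylor} and convexity, $\liminf_\eps\Ee_\eps(\by_\eps,\mm_\eps)\geq\Ee(\bu,\mm)$.

\emph{Step 2 (Magnetic energy).} Lemma \ref{lem:anis} applies with $r_\eps\to0$. By Lemma \ref{lem:transfer}, Proposition \ref{prop:lower} applies too, and the limit it provides is $\mm$. Hence
\[
\liminf_\eps\Em_\eps(\by_\eps,\mm_\eps)\geq\liminf_\eps\cM_\delta(\mm_\eps;\Omega_\eps)\geq\Em(\mm).\qedhere
\]
\end{proof}

\begin{proof}[Proof of claim (ii) of Theorem \ref{thm:gamma}]
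Let $\bn_\delta$ be given by Proposition \ref{prop:upper}. It suffices to find admissible states with
\begin{equation}\label{eq:goal}
\bu_\eps\to\bu\text{ in }W^{1,2}(\Omega;\Rt),\qquad\bmu_\eps=\bn_\delta,\qquad\limsup_\eps\cE_\eps(\by_\eps,\mm_\eps)\leq\cE(\bu,\mm).
\end{equation}
Indeed, Lemmas \ref{lem:apriori} and \ref{lem:transfer} then give \eqref{eq:conv}, and claim (i) gives the convergence of the energies.

\emph{Step 1 (Lipschitz displacements).} Suppose that $\bu$ is Lipschitz, and extend it to a Lipschitz map on $\Rt$. For small $\eps$, the map $\by_\eps\coloneqq\id+\eps\bu$ has positive Jacobian and, by the contraction principle, is a bi-Lipschitz homeomorphism of $\Rt$. In particular $\Omega_\eps=\by_\eps(\Omega)$. Lipschitz maps satisfy \eqref{eq:div}, by Piola's identity and mollification. Thus, with $\mm_\eps\coloneqq\bn_\delta\circ\by_\eps^{-1}$, we have $(\by_\eps,\mm_\eps)\in\cA_\eps$.

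The fields $\bB_\eps$ are bounded in $L^\infty$ and converge to $D\bu-\bL(\mm)$ in $L^2$. By \eqref{eq:strain} and \eqref{eq:taylor}, $\Ee_\eps(\by_\eps,\mm_\eps)\to\Ee(\bu,\mm)$. In particular \eqref{eq:bdd} holds, and Lemma \ref{lem:anis} gives $\Em_\eps(\by_\eps,\mm_\eps)=\cM_\delta(\mm_\eps;\Omega_\eps)+o(1)$. Since $|\bF_\eps-\bI|\leq C\eps$,
\[
\cM_\delta(\mm_\eps;\Omega_\eps)=\int_\Omega\Big\{\frac1\delta\Phi(\bn_\delta)+\delta|D\bn_\delta\,\bF_\eps^{-1}|^2\Big\}J_\eps\dd\bx\leq(1+C\eps)\,\cM_\delta(\bn_\delta;\Omega),
\]
and \eqref{eq:goal} follows.

\emph{Step 2 (General displacements).} By (F4), there are Lipschitz maps $\bu^l\to\bu$ in $W^{1,2}$ with $\bu^l=\bs{d}$ on $\Delta$. Then $\cE(\bu^l,\mm)\to\cE(\bu,\mm)$. Applying Step 1 to each $\bu^l$ and letting $l=l(\eps)\to\infty$ slowly enough, we obtain \eqref{eq:goal}.
\end{proof}

\begin{remark}[Optimality of the range of $\beta$]\label{rem:sharp}
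Let $1<s<\beta$. The density $\Phi(\bz)\coloneqq\prod_i|\bz-\bb_i|^s$ satisfies ($\Phi$1), ($\Phi$2) and $||\bz|-1|^s\leq C\Phi(\bz)$. Consider states with bounded energy that satisfy \eqref{eq:conv}. Then $\int_\Omega||\bF_\eps^\top\bmu_\eps|-1|^sJ_\eps\dd\bx=o(\eps^s)$. By Lemma \ref{lem:apriori},
\[
\eps^{-1}\big(|\bF_\eps^\top\bmu_\eps|^2-1\big)=2\,\bmu_\eps\cdot(E\bu_\eps)\bmu_\eps+\eps|(D\bu_\eps)^\top\bmu_\eps|^2\to0\quad\text{in measure}.
\]
The last term tends to zero in $L^1$, while $\bmu_\eps\cdot(E\bu_\eps)\bmu_\eps\wk\mm\cdot(E\bu)\mm$ in $L^2$. Hence $\mm\cdot(E\bu)\mm=0$. Not every state in $\cA$ has this property, so Theorem \ref{thm:gamma}(ii) fails for this $\Phi$.
\end{remark}

\subsection{Convergence of almost minimizers}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Consider any states satisfying \eqref{eq:conv} and \eqref{eq:bdd}. By (F1) and \eqref{eq:J},
\[
\int_{\Omega_\eps}|\mm_\eps\det D\by_\eps^{-1}-\mm_\eps|^2\dd\bxi=\int_\Omega\Big(\frac1{J_\eps}-1\Big)^2J_\eps\dd\bx=\int_\Omega k(J_\eps)\dd\bx\leq C\eps^2 .
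\]
The fields $\chi_{\Omega_\eps}\mm_\eps$ are uniformly bounded, so they converge to $\chi_\Omega\mm$ also in $L^2$ and weakly-$*$ in $L^\infty$. As $\bs{h}[\cdot]$ is continuous on $L^2$, we get $\mathcal{K}(\by_\eps,\mm_\eps)\to\mathcal{K}(\id,\mm)$.

Applied to recovery sequences, this gives $\limsup_\eps\inf\cG_\eps\leq\inf\cG<+\infty$. Since $\cE_\eps\leq\cG_\eps+\|\bs{f}\|_{L^1}$, Theorem \ref{thm:comp} applies to almost minimizers. Along the resulting subsequence, Theorem \ref{thm:gamma}(i) yields
\[
\cG(\bu,\mm)\leq\liminf_\eps\cG_\eps(\by_\eps,\mm_\eps)\leq\limsup_\eps\cG_\eps(\by_\eps,\mm_\eps)\leq\inf\cG.\qedhere
\]
\end{proof}

\subsection{Recovery sequence for rigid ferromagnets}\label{subsec:rigid}
We close with a proof of the known Proposition \ref{prop:upper}. We mollify the indicator functions of the domains and then apply a fixed map into the sphere.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
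Fix $\eta>0$. By a diagonal argument, it suffices to prove the bound with $2d_\Phi(\bb_i,\bb_j)+\eta$ in place of $2d_\Phi(\bb_i,\bb_j)$. Constants may depend on $\eta$.

\emph{Step 1 (Profiles).} For $i<j$, take an almost optimal curve $\bga$ for $d_\Phi(\bb_i,\bb_j)$ that is constant near $0$ and near $1$. For $\kappa>0$, reparametrize it by
\[
t(s)\coloneqq\int_0^s\Big(\frac{|\bga'|^2+\kappa}{\Phi(\bga)+\kappa}\Big)^{1/2}\dd s'
\]
and extend it by constants to $\bga_{ij}\in C^1(\R;\St)$. With $e_{ij}\coloneqq\Phi(\bga_{ij})+|\bga_{ij}'|^2$ and $\kappa$ small,
\begin{equation}\label{eq:profile}
\int_\R e_{ij}\dd t\leq2\int_0^1\sqrt{(\Phi(\bga)+\kappa)(|\bga'|^2+\kappa)}\dd s\leq2d_\Phi(\bb_i,\bb_j)+\eta .
\end{equation}
Choose $R$ so that all $\bga_{ij}'$ are supported in $(-R,R)$. Let $\rho\geq0$ be a smooth radial mollifier with $\{\rho>0\}=B(\bs{0},R)$, and put $\rho_r\coloneqq r^{-3}\rho(\cdot/r)$. The function $\theta(t)\coloneqq\int_{\{x_1<t\}}\rho\dd\bx$ is a diffeomorphism from $(-R,R)$ onto $(0,1)$.

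\emph{Step 2 (Construction).} The curves $\bga_{ij}$ cover a set of zero area, so they miss a point of $\St$. Let $\bs{\pi}$ be the stereographic projection from that point, and let $\bs{c}_i\coloneqq\bs{\pi}(\bb_i)$. Define $\bs{\varphi}_{ij}\colon(0,1)\to\R^2$ by
\[
\bs{\pi}\circ\bga_{ij}=(1-\theta)\bs{c}_i+\theta\bs{c}_j+\theta(1-\theta)\,\bs{\varphi}_{ij}(\theta).
\]
Then $\bs{\varphi}_{ij}(s)$ equals $(\bs{c}_i-\bs{c}_j)/(1-s)$ near $0$ and $(\bs{c}_j-\bs{c}_i)/s$ near $1$, so it is $C^1$ on $[0,1]$. The map
\[
\bs{T}\colon[0,1]^M\to\St,\qquad\bs{T}(\bs{s})\coloneqq\bs{\pi}^{-1}\Big(\sum_is_i\bs{c}_i+\sum_{i<j}s_is_j\,\bs{\varphi}_{ij}(s_j)\Big),
\]
is of class $C^1$. If $\bs{e}_1,\dots,\bs{e}_M$ is the standard basis of $\R^M$, then $\bs{T}(\bs{e}_i)=\bb_i$ and
\begin{equation}\label{eq:edge}
\bs{T}\big((1-\theta)\bs{e}_i+\theta\bs{e}_j\big)=\bga_{ij}\quad\text{for }i<j.
\end{equation}
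Let $\bv\coloneqq\sum_i\bs{e}_i\chi_{\{\mm=\bb_i\}}$. As $\Omega$ is Lipschitz, $\bv$ has an extension in $BV(\Rt;\R^M)$ with $|D\bv|(\partial\Omega)=0$ \cite[Proposition 3.21]{AFP}. After truncation, it takes values in $[0,1]^M$. Put $\bv_\delta\coloneqq\rho_\delta*\bv$ and $\bn_\delta\coloneqq\bs{T}(\bv_\delta)$. Then $\bn_\delta\to\mm$ in $L^1(\Omega;\Rt)$.

\emph{Step 3 (A pointwise bound).} Let $\bx\in\Omega$ and $B\coloneqq B(\bx,R\delta)$. The function $\Phi\circ\bs{T}$ is Lipschitz, $\Phi(\bs{T}(\bv))=0$ in $\Omega$, and $\leb(B\cap\Omega)\geq\delta^3/C$. By the Poincar\'e inequality,
\[
\Phi(\bn_\delta(\bx))\leq C\delta^{-3}\int_B|\bv_\delta(\bx)-\bv(\bz)|\dd\bz\leq C\delta^{-2}|D\bv|(B).
\]
Also, $|D\bv_\delta(\bx)|$ is bounded both by $C/\delta$ and by $C\delta^{-3}|D\bv|(B)$. Hence
\[
e_\delta(\bn_\delta)(\bx)\leq C\delta^{-3}|D\bv|(B)\leq Cw_\delta(\bx),\qquad w_\delta\coloneqq\rho_{2\delta}*|D\bv| .
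\]
So $\chi_\Omega\,e_\delta(\bn_\delta)=g_\delta w_\delta$, where $0\leq g_\delta\leq C$ and $g_\delta=0$ outside $\Omega$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\cM_\delta(\bn_\delta;\Omega)=\int_{\Rt}G_\delta\dd|D\bv|,\qquad G_\delta(\bz)\coloneqq\int_{\Rt}\rho_2(\bx)\,g_\delta(\bz+\delta\bx)\dd\bx .
\end{equation}
The functions $G_\delta$ are uniformly bounded and tend to zero outside $\overline\Omega$.

\emph{Step 4 (Blow-up).} By (F5), for $\haus$-almost every $\bz\in S_{ij}$ there is $\bs{\nu}\in\St$ such that $\bv(\bz+\delta\,\cdot)$ converges in $L^1_{\rm loc}$ to the map $\bv^0$ equal to $\bs{e}_j$ on $\{\bx\cdot\bs{\nu}>0\}$ and to $\bs{e}_i$ elsewhere. Then $\bv_\delta(\bz+\delta\,\cdot)$ converges in $C^1_{\rm loc}$ to
\[
(\rho*\bv^0)(\bx)=(1-\theta(\bx\cdot\bs{\nu}))\bs{e}_i+\theta(\bx\cdot\bs{\nu})\bs{e}_j .
\]
By \eqref{eq:edge} and the lower semicontinuity of the total variation, for every $\bx$,
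\[
\delta\,e_\delta(\bn_\delta)(\bz+\delta\bx)\to e_{ij}(\bx\cdot\bs{\nu}),\qquad
\liminf_{\delta\to0^+}\delta\,w_\delta(\bz+\delta\bx)\geq(\rho_2*|D\bv^0|)(\bx)=\sqrt2\,\tau(\bx\cdot\bs{\nu}),
\]
where $\tau(t)\coloneqq\int_{\{x_1=t\}}\rho_2\dd\haus$ is positive for $|t|<2R$. As $g_\delta\leq C$, Fatou's lemma gives
\[
\limsup_{\delta\to0^+}G_\delta(\bz)\leq\int_{B(\bs{0},2R)}\rho_2(\bx)\,\frac{e_{ij}(\bx\cdot\bs{\nu})}{\sqrt2\,\tau(\bx\cdot\bs{\nu})}\dd\bx=\frac1{\sqrt2}\int_\R e_{ij}\dd t .
\]
We have $|D\bv|=\sqrt2\sum_{i<j}\haus|_{S_{ij}}$ in $\Omega$ and $|D\bv|(\partial\Omega)=0$. Applying Fatou's lemma in \eqref{eq:fubini} and using \eqref{eq:profile}, we conclude that
\[
\limsup_{\delta\to0^+}\cM_\delta(\bn_\delta;\Omega)\leq\sum_{i<j}\big(2d_\Phi(\bb_i,\bb_j)+\eta\big)\haus(S_{ij}).\qedhere
\]
\end{proof}

\end{document}
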